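\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\HH}{\overline{H}}
\newcommand{\Ke}{K^{\mathrm{even}}}
\DeclareMathOperator{\bal}{bal}

\begin{document}
\title[Real toric manifolds of flag nestohedra]{The cohomology ring of the real toric manifold of a flag nestohedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

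\begin{abstract}
Choi and Park expressed the rational Betti numbers of the real toric manifold of a graph associahedron through the $a$-numbers of the graph. We extend their theorem to every flag nestohedron and to the integral cohomology ring modulo torsion. This ring has only quadratic monomial relations, and its generators are counted by the cumulants of the $a$-numbers. We also answer the unimodality question of Choi and Yoon in the negative. We find the optimal range in which the Betti numbers increase for all connected graphs of a given order, and show that they can have arbitrarily many local maxima, even for trees.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \emph{building set} $\B$ on a finite set $V$ is a family of nonempty subsets of $V$ which contains the singletons and the union of any two intersecting members. Its maximal members are its \emph{components}, and it is \emph{connected} if $V\in\B$. Write $\B|_T=\{I\in\B\mid I\subseteq T\}$. We attach the following integers to $\B$.
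\begin{itemize}
\item The \emph{signed $a$-number} $sa(\B)$ is multiplicative over components. For connected $\B$ it is $0$ if $|V|$ is odd, and $-\sum_{T\subsetneq V}sa(\B|_T)$ if $|V|$ is even.
\item $a(\B)=|sa(\B)|$, $a_i(\B)=\sum_{|T|=2i}a(\B|_T)$, and $b(\B)=\sum_{T\subseteq V}sa(\B|_T)$.
\item For $V\ne\varnothing$, the \emph{$c$-number} $c(\B)$ is defined recursively by
\begin{equation}\label{eq:c}
a(\B)=\sum_{\pi}\prod_{T\in\pi}c(\B|_T),
\end{equation}
where $\pi$ runs over the set partitions of $V$.
\end{itemize}
The vertex sets of the connected induced subgraphs of a simple graph $G$ form a building set $\B(G)$, and we write $a(G)$ for $a(\B(G))$, and so on. The $a$- and $b$-numbers of graphs are due to Choi and Park \cite{CP}; for building sets see also \cite{DMW}.

The \emph{nestohedron} $P_\B$, the Minkowski sum of the coordinate simplices indexed by $\B$, is a Delzant polytope \cite{P}. Let $M(\B)$ be the real locus of its toric variety, and let $\beta_i$ denote the rational Betti numbers. The main theorem of \cite{CP} states that $\beta_i(M(G))=a_i(G)$ and $\chi(M(G))=b(G)$. Choi and Yoon \cite{CYch} later computed the Betti numbers for chordal building sets. Both proofs rest on the shellability of a poset of even subsets.

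We call $\B$ \emph{flag} if every member other than a singleton \emph{splits}, that is, is the disjoint union of two members. These are the building sets for which $P_\B$ is a flag polytope \cite{PRW,V}, and they include the graphical and the chordal ones. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\B$ be a flag building set on $V$. Then $c(\B|_T)\ge0$ for all nonempty $T\subseteq V$, the torsion of $H^*(M(\B);\Z)$ is annihilated by $2$, and there is an isomorphism of graded rings
\[
H^*(M(\B);\Z)/\mathrm{torsion}\;\cong\;\Lambda[x_{T,j}]\big/\big(x_{T,j}\,x_{U,k}\mid T\cap U\neq\varnothing\big).
\]
Here $\Lambda[x_{T,j}]$ is the free graded-commutative ring on generators $x_{T,j}$ of degree $|T|/2$, where $T\in\B$ has even cardinality and $1\le j\le c(\B|_T)$. In particular,
\[
\beta_i(M(\B))=a_i(\B)\quad\text{and}\quad\chi(M(\B))=b(\B).
\]
\end{theorem}

The same presentation therefore gives the whole cohomology ring over $\Z[\frac12]$ or $\Q$. The orders of the integral torsion subgroups follow from the $\Z_2$-Betti numbers, which form the $h$-vector of $P_\B$ \cite{DJ}. We do not give a presentation of the torsion ideal. Flagness cannot be dropped, and Remark~\ref{rem:sharp} explains in what sense it is the optimal hypothesis.

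Cup products were previously known in the following forms. Rains \cite{R} determined the ring of any real De Concini--Procesi model, modulo $2$-torsion, implicitly in terms of poset homology. Cochain models for real toric spaces are given in \cite{CPm,F}. For complete graphs, Choi and Yoon \cite{CYp} described the product in terms of alternating permutations. To our knowledge the monomial presentation is new even in that case.

\begin{corollary}\label{cor:families}
Let $A_k$ be the Euler zigzag numbers and $\mathcal C_k$ the Catalan numbers. If $G$ is a complete graph or a star, each connected induced subgraph of order $2k$ contributes $A_{2k-1}$ generators in Theorem~\ref{thm:main}. If $G$ is a path or a cycle, it contributes $\mathcal C_{k-1}$ generators.
\end{corollary}

The Betti numbers do not distinguish the path $P_4$ from the star $K_{1,3}$. The ring is a complete invariant.

\begin{corollary}\label{cor:rigid}
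A connected graph $G$ is determined up to isomorphism by the graded algebra $H^*(M(G);\Q)$.
\end{corollary}

We next consider the shape of the sequence $\beta_i(M(G))$. Choi and Yoon asked whether it is always unimodal \cite{CYch,CYd}. In \cite{CYd} they proved this for graphs with a Hamiltonian cycle or a universal vertex, and showed that $a_i(G)\ge a_i(P_n)$ for connected $G$ of order $n$. We strengthen this inequality and settle the question.

\begin{theorem}\label{thm:growth}
For a connected graph $G$ of order $n$ there are nonnegative integers $\gamma_0=1,\gamma_1,\dots,\gamma_{\lfloor n/2\rfloor}$ with $\beta_i(M(G))=\sum_j\gamma_j\,a_{i-j}(P_{n-2j})$ for all $i$. The ratio $\beta_i(M(G))/\beta_i(M(P_n))$ is nondecreasing for $0\le i\le n/2$, and
\[
\beta_{i-1}(M(G))<\beta_i(M(G))\quad\text{for }1\le i<\tfrac12\big(n+2-\sqrt{n+2}\,\big).
\]
For $G=P_n$ this inequality fails for every larger $i$.
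\end{theorem}

\begin{theorem}\label{thm:valleys}
For every $r\geq1$ there are a tree $G$ and indices $i_0<i_1<\dots<i_{2r}$ such that the Betti numbers of $M(G)$ satisfy
\[
\beta_{i_0}>\beta_{i_1}<\beta_{i_2}>\dots>\beta_{i_{2r-1}}<\beta_{i_{2r}}.
\]
\end{theorem}

Section~\ref{sec:c} computes the $c$-numbers of the standard families. Section~\ref{sec:pre} recalls nestohedra and decomposes the integral chains of $M(\B)$. Section~\ref{sec:even} computes the homology of the summands, using edge subdivisions in place of a shelling. Theorem~\ref{thm:main} is proved in Section~\ref{sec:ring}, and Theorems~\ref{thm:growth} and~\ref{thm:valleys} in Section~\ref{sec:betti}.

\section{$c$-numbers: basic properties and examples}\label{sec:c}

We call a set even or odd according to its cardinality. Induction in \eqref{eq:c} shows that $c(\B)=0$ if $V$ is odd. It also shows that $c(\B)=0$ if $\B$ is disconnected. Indeed, the partitions $\pi\ne\{V\}$ which contribute refine the partition into components, and their total is $a(\B)$ by multiplicativity. Thus only partitions into even members of $\B$ matter in \eqref{eq:c}.

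The next proposition deduces Corollary~\ref{cor:families} from Theorem~\ref{thm:main}.

\begin{proposition}
We have $c(K_{2k})=c(K_{1,2k-1})=A_{2k-1}$ and $c(P_{2k})=c(C_{2k})=\mathcal C_{k-1}$.
\end{proposition}
\begin{proof}
By \cite[Section~2]{CP}, the $a$-numbers of these four graphs are $A_{2k}$, $A_{2k-1}$, $\mathcal C_k$ and $\frac12\binom{2k}k$. For complete graphs, the exponential formula gives $\sum_k c(K_{2k})x^{2k}/(2k)!=\log\sec x$, whose derivative is $\tan x$. A star has no nontrivial partition into even connected sets.

Put $\mathcal C=\sum_{k\ge0}\mathcal C_kx^k$ and $y=\sum_{k\ge1}c(P_{2k})x^k$. For paths, \eqref{eq:c} reads $\mathcal C=1/(1-y)$, so $y=x\mathcal C$. The ways of cutting $C_{2k}$ into one or more even paths have total weight $[x^k]\,2xy'/(1-y)=\binom{2k}k$, of which $2k\mathcal C_{k-1}$ comes from a single cut. Hence $c(C_{2k})=2k\mathcal C_{k-1}-\frac12\binom{2k}k=\mathcal C_{k-1}$.
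\end{proof}

\section{Preliminaries}\label{sec:pre}

\subsection{Nestohedra and their real toric manifolds}

A family $N\subseteq\B$ is \emph{nested} if any two of its members are comparable or disjoint, and no union of two or more pairwise disjoint members of $N$ lies in $\B$. The nested families which contain no component form a simplicial complex $\Delta_\B$, dual to the boundary of the simple polytope $P_\B$ \cite[Section~7]{P}.

For $N\in\Delta_\B$, let $F_N$ be the corresponding face and let $N^+$ be $N$ together with the components. The \emph{block} of $I\in N^+$ consists of the elements of $I$ lying in no smaller member of $N^+$. The blocks partition $V$, and the direction space of $F_N$ is spanned by the vectors $e_u-e_v$ with $u,v$ in a common block. Thus $\dim F_N=|V|-|N^+|$.

The \emph{contraction} $\B/S$ is the building set on $V\setminus S$ formed by the nonempty sets $I\setminus S$, $I\in\B$. We use two standard facts about a connected $\B$ and a member $S\neq V$.
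\begin{enumerate}[(F1)]
\item The link of $S$ in $\Delta_\B$ is the join $\Delta_{\B|_S}*\Delta_{\B/S}$, where a vertex $I\not\subseteq S$ corresponds to $I\setminus S$ \cite{Z}.
\item If $\B^-=\B\setminus\{S\}$ is a building set, then $\Delta_\B$ is the stellar subdivision of $\Delta_{\B^-}$ at the face formed by the components of $\B^-|_S$, with new vertex $S$ \cite{FM}.
\end{enumerate}

The manifold $M=M(\B)$ is the real De Concini--Procesi model of a coordinate arrangement (see \cite[Section~2]{R}):
\begin{equation}\label{eq:model}
M=\Big\{(x_I)\in\prod_{I\in\B}\PP(\R^I)\;\Big|\;x_I|_J\text{ is zero or equals }x_J\text{ whenever }J\subset I\Big\}.
\end{equation}
The group $\Gamma=\{\pm1\}^V$ acts by changing signs. The nonnegative part of $M$ is identified with $P_\B$. On the relative interior of $F_N$, the support of $x_I$ is the block of $I$ for every $I\in N^+$. The stabilizer $\Gamma_F$ of a face $F$ consists of the sign vectors constant on its blocks. The translates $gF$, $g\in\Gamma/\Gamma_F$, are the cells of a CW structure on $M$, and we orient them by translating an orientation of $F$.

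\subsection{A decomposition of the integral chains}

For $T\subseteq V$ put $\chi_T(g)=\prod_{v\in T}g_v$. A face $F_N$ is \emph{$T$-even} if each of its blocks has even intersection with $T$; equivalently, each $I\in N^+$ does. The remaining faces form a subcomplex $Y_T$ of $P_\B$. Let $(\sC_T(\B),d)$, or $\sC_T$, be the integral cellular chain complex of $(P_\B,Y_T)$. For a $T$-even face put
\[
\iota_T(F)=\sum_{g\in\Gamma/\Gamma_F}\chi_T(g)\,gF\in C_*(M).
\]
If $F'$ is a facet of $F$, then $\Gamma_F$ has index two in $\Gamma_{F'}$. Therefore $\partial\iota_T=2\iota_Td$. The images of the injections $\iota_T$ lie in distinct eigenspaces of $\Gamma$.

The following is a form of the integral refinement, due to Cai and Choi \cite{CC}, of the Suciu--Trevisan formula \cite{ST}. We include a proof because we need the cycles themselves.

\begin{proposition}\label{prop:chains}
There are subcomplexes $\sD_T\subseteq\sC_T$ such that these inclusions, and the inclusion $\bigoplus_T\iota_T(\sD_T)\subseteq C_*(M)$, are quasi-isomorphisms.
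\end{proposition}
\begin{proof}
Order the vertices $p_1,p_2,\dots$ of $P_\B$ by a generic linear function. Filter all complexes by the index of the top vertex of a face, and denote the filtration by superscripts. The edges descending from $p_j$ have linearly independent directions $e_u-e_v$, so they define a forest $E_j$ on $V$. Faces with top vertex $p_j$ correspond to subsets $E\subseteq E_j$, and their blocks are the components of $(V,E)$. Let $F_j$ correspond to $E_j$, and let $T_j$ be the set of vertices of odd degree in $E_j$.

The face of $E$ is $T$-even exactly when $E$ contains an edge set whose vertices of odd degree form $T$. A forest contains at most one such edge set. Hence $\sC_T^j/\sC_T^{j-1}$ is $\Z F_j$ if $T=T_j$. Otherwise it is zero or the shifted augmented chain complex of a nonempty simplex, and so is acyclic. The $j$-th quotient of $C_*(M)$ is the complex of coordinate orthants of $\R^{E_j}$. Its homology is $\Z$, generated by $\iota_{T_j}(F_j)$, which is a top-dimensional relative cycle with coefficients $\pm1$.

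We construct quasi-isomorphic subcomplexes $\sD_T^j\subseteq\sC_T^j$, starting from zero. If $T\ne T_j$, take $\sD_T^j=\sD_T^{j-1}$. If $T=T_j$, then $dF_j$ is a cycle of $\sC_T^{j-1}$, so $d(F_j-z)\in\sD_T^{j-1}$ for some $z\in\sC_T^{j-1}$. Take $\sD_T^j=\sD_T^{j-1}\oplus\Z(F_j-z)$. All the inclusions in question are then quasi-isomorphisms on filtration quotients, hence quasi-isomorphisms.
\end{proof}

\begin{corollary}\label{cor:chains}
If every $H_*(\sC_T)$ is free, then the torsion of $H_*(M;\Z)$ is annihilated by $2$. The quotient by the torsion is $\bigoplus_TH_*(\sC_T)$, and the summand indexed by $T$ is represented by cycles in $\iota_T(\sC_T)$.
\end{corollary}
\begin{proof}
If $Z_T$ and $B_T$ are the cycles and boundaries of $(\sD_T,d)$, then $H_*(M;\Z)=\bigoplus_TZ_T/2B_T$, and $Z_T/B_T=H_*(\sC_T)$.
\end{proof}

\section{The simplicial complex $\Ke_\B$}\label{sec:even}

Restrictions of a flag building set are flag, and so are its contractions. For the latter, let $J\in\B/S$ with $|J|>1$, and split a minimal $I\in\B$ with $I\setminus S=J$. By minimality this splits $J$.

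The next lemma is essentially Volodin's construction of flag nestohedra by truncations of codimension two \cite{V}.

\begin{lemma}\label{lem:remove}
If $\B$ is flag and does not consist of singletons, it has a member $S=S_1\sqcup S_2$, with $S_1,S_2\in\B$, such that $\B\setminus\{S\}$ is a flag building set.
\end{lemma}
\begin{proof}
Call a non-singleton member \emph{irreducible} if it is not the union of two smaller intersecting members. Members of size two are irreducible. Choose a maximal irreducible $S=S_1\sqcup S_2$. Then $\B\setminus\{S\}$ is a building set, and every member properly contained in $S$ lies in $S_1$ or in $S_2$.

We must find another splitting of any member of the form $U=S\sqcup W$ with $W\in\B$. Let $X\subseteq U$ be a minimal member meeting both $S$ and $W$. Every member properly contained in $X$ lies in $S$ or $W$. So $X$ is irreducible, and splitting it shows that $X\cap S\in\B$. Maximality of $S$ gives $X\cap S\ne S$, so we may assume $X\cap S\subseteq S_1$. Then $S_1\cup W=S_1\cup X\cup W\in\B$, and $U=(S_1\cup W)\sqcup S_2$.
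\end{proof}

Let $\Ke_\B$ be the subcomplex of $\Delta_\B$ induced on its even vertices. Put $\delta(\B)=\sum_C\lfloor(|C|-1)/2\rfloor$, where $C$ runs over the components. The induction below requires us to allow odd components.

\begin{proposition}\label{prop:even}
If $\B$ is flag, then $\widetilde H_*(\Ke_\B;\Z)$ is free and concentrated in degree $\delta(\B)-1$.
\end{proposition}
\begin{proof}
We use induction on the number of members. If $|V|\le1$, the complex is $\{\varnothing\}$ and $\delta=0$. If $\B$ is disconnected, the complex is the join of those of the components, and the K\"unneth formula applies. Otherwise take $S=S_1\sqcup S_2$ from Lemma~\ref{lem:remove} and put $\B^-=\B\setminus\{S\}$.

Suppose $S=V$. Then $\Delta_\B$ is the suspension of $\Delta_{\B^-}$ with poles $S_1,S_2$. If exactly one pole is even, $\Ke_\B$ is a cone. If both are even, it is the suspension of $\Ke_{\B^-}$ and $\delta(\B)=\delta(\B^-)+1$. If both are odd, it equals $\Ke_{\B^-}$ and $\delta(\B)=\delta(\B^-)$.

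Suppose $S\ne V$, so that $\delta(\B^-)=\delta(\B)$. By (F2), $\Delta_\B$ arises by subdividing the edge $\{S_1,S_2\}$. If both ends are even, $\Ke_\B$ is a subdivision of $\Ke_{\B^-}$. If exactly one is even, the two complexes are equal. If both are odd, then $S$ is even, and (F1) shows that $\Ke_\B$ is obtained from $\Ke_{\B^-}$ by attaching a cone over $\Ke_{\B|_S}*\Ke_{\B/S}$. Since
\[
\delta(\B|_S)+\delta(\B/S)=\frac{|S|}2-1+\Big\lfloor\frac{|V|-|S|-1}2\Big\rfloor=\delta(\B)-1,
\]
the homology of the pair $(\Ke_\B,\Ke_{\B^-})$ is free and concentrated in degree $\delta(\B)-1$. The exact sequence of the pair completes the proof.
\end{proof}

The next argument is the one used for graphs in \cite[Section~5]{CP}.

\begin{lemma}\label{lem:restrict}
For every building set, $H_*(\sC_T(\B))\cong H_*(\sC_T(\B|_T))$.
\end{lemma}
\begin{proof}
If $T$ has odd intersection with a component of $\B$, both complexes vanish. Otherwise $Y_T$ is a union of facets. Its nerve is the subcomplex $O$ of $\Delta_\B$ induced on the $I$ with $I\cap T$ odd, and $H_i(\sC_T(\B))=\widetilde H_{i-1}(O)$.

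Delete the vertices $I\not\subseteq T$ of $O$ in order of increasing size. When $I$ is reached, let $J$ be an odd component of $\B|_{I\cap T}$. We claim that the current link of $I$ is a cone with apex $J$. Let $N$ be a face of this link. Its members contain $I$, are disjoint from $I$, or lie in $I\cap T$, so each is comparable with or disjoint from $J$. Suppose that a disjoint union $U$ of $J$ and some members of $N$ lies in $\B$. If $U\subseteq I$, this contradicts the maximality of $J$. If not, then $U\cup I\in\B$ contradicts the nestedness of $N\cup\{I\}$. This proves the claim, so the deletions preserve the homotopy type.

What remains is the complex of nested families of odd members of $\B|_T$. If $\B|_T$ has an odd component, this is a cone, and $\sC_T(\B|_T)=0$. Otherwise it is the complex $O$ formed for $\B|_T$.
\end{proof}

\begin{proposition}\label{prop:additive}
Let $\B$ be flag. Then $H_*(\sC_T)$ is free of rank $a(\B|_T)$ and concentrated in degree $|T|/2$, and $sa(\B|_T)=(-1)^{|T|/2}a(\B|_T)$ for even $T$. If $\B$ is connected and $V$ is odd, then $(-1)^{(|V|-1)/2}b(\B)\ge0$.
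\end{proposition}
\begin{proof}
We use Lemma~\ref{lem:restrict}. If $\B|_T$ has an odd component, both $H_*(\sC_T)$ and $sa(\B|_T)$ vanish. Suppose it has $m$ components, all even. Then $\sC_T(\B|_T)$ is the augmented cochain complex of $\Ke_{\B|_T}$, with a face $N$ placed in degree $|T|-m-|N|$. Since $\delta(\B|_T)=|T|/2-m$, Proposition~\ref{prop:even} gives freeness and concentration.

For any $T$, the Euler characteristic of $\sC_T(\B|_T)$ is $s(T)=\sum(-1)^{|N|}$, summed over the nested families $N$ of even members with union $T$. This number is multiplicative over components and vanishes for odd $T$. For even $T\in\B$, adding or removing the member $T$ shows that $\sum_{U\subseteq T}s(U)=0$. Hence $s(T)=sa(\B|_T)$, which gives the rank and the sign. Finally, if $V\in\B$ is odd, then $b(\B)=\sum_{N\in\Ke_\B}(-1)^{|N|}$, and Proposition~\ref{prop:even} gives its sign.
\end{proof}

\section{The cohomology ring of $M(\B)$}\label{sec:ring}

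Let $\B$ be flag, and put $\HH=H^*(M;\Z)/\mathrm{torsion}=\operatorname{Hom}(H_*(M;\Z),\Z)$. By Corollary~\ref{cor:chains} and Proposition~\ref{prop:additive},
\[
\HH=\bigoplus_{T\subseteq V}\HH_T,
\]
where the $\chi_T$-eigenspace $\HH_T$ is free of rank $a(\B|_T)$ and lies in degree $|T|/2$. The product $\HH_T\HH_U$ lies in $\HH_{T\triangle U}$, so comparing degrees gives
\begin{equation}\label{eq:vanish}
\HH_T\HH_U=0\quad\text{if }T\cap U\ne\varnothing.
\end{equation}
We show that there are no further relations by constructing enough derivations. They come from two families of maps, which are instances of the operad maps of Rains \cite[Section~2]{R}.

\begin{lemma}\label{lem:retract}
The projection $p_T\colon M(\B)\to M(\B|_T)$ induces a split injection in cohomology and an isomorphism $\HH_T(\B|_T)\cong\HH_T(\B)$.
\end{lemma}
\begin{proof}
Order $V\setminus T$. Extend a point of $M(\B|_T)$ by letting $x_I$, for $I\not\subseteq T$, be the coordinate point of $\max(I\setminus T)$. By \eqref{eq:model} this is an equivariant section of $p_T$. A split injection between free abelian groups of the same finite rank is an isomorphism.
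\end{proof}

For any two-element set $\varepsilon\subseteq V$, define $\phi_\varepsilon\colon\PP(\R^\varepsilon)\times M\to M$ by
\[
\phi_\varepsilon(y,x)_I=\begin{cases}
x_I,& I\cap\varepsilon=\varnothing,\\
[e_u],& I\cap\varepsilon=\{u\},\\
y,&\varepsilon\subseteq I.
\end{cases}
\]
This family satisfies \eqref{eq:model}, and $\phi_\varepsilon$ is continuous and equivariant for the diagonal action. The group $\Gamma$ acts by $\chi_\varepsilon$ on a generator $\theta$ of $H^1(\PP(\R^\varepsilon);\Z)$. Fix $y_0$, put $r_\varepsilon=\phi_\varepsilon(y_0,\cdot)$, and define $\partial_\varepsilon\colon\HH\to\HH$ by
\[
\phi_\varepsilon^*\alpha=1\otimes r_\varepsilon^*\alpha+\theta\otimes\partial_\varepsilon\alpha .
\]

\begin{lemma}\label{lem:der}
\begin{enumerate}[\upshape(a)]
\item $\partial_\varepsilon$ maps $\HH_T$ to $\HH_{T\setminus\varepsilon}$ if $\varepsilon\subseteq T$, and to zero otherwise.
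\item If $\alpha\in\HH_T$, $\beta\in\HH_U$ and $T\cap U=\varnothing$, then
$\partial_\varepsilon(\alpha\beta)=(\partial_\varepsilon\alpha)\beta+(-1)^{\deg\alpha}\alpha\,\partial_\varepsilon\beta$.
\item For any field $\F$ and $T\neq\varnothing$, the common kernel of the $\partial_\varepsilon$ on $\HH_T\otimes\F$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $\alpha\in\HH_T$, the class $\partial_\varepsilon\alpha$ lies in $\HH_{T\triangle\varepsilon}$ and has degree $|T|/2-1$.

(b) If $T\cap\varepsilon=\varnothing$, then $p_Tr_\varepsilon=p_T$, so $r_\varepsilon^*\alpha=\alpha$ by Lemma~\ref{lem:retract}. Since $\phi_\varepsilon^*$ is multiplicative,
\[
\partial_\varepsilon(\alpha\beta)=(\partial_\varepsilon\alpha)\,r_\varepsilon^*\beta+(-1)^{\deg\alpha}(r_\varepsilon^*\alpha)\,\partial_\varepsilon\beta.
\]
If $\partial_\varepsilon\alpha\ne0$, then $\varepsilon\subseteq T$ misses $U$, so $r_\varepsilon^*\beta=\beta$. The other term is treated in the same way.

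(c) For $\varepsilon\subseteq T$ we have $p_T\phi_\varepsilon=\phi_\varepsilon(\mathrm{id}\times p_T)$. By Lemma~\ref{lem:retract} we may therefore assume $T=V$. A $V$-even face has dimension at least $|V|/2$, with equality when all its blocks are pairs. For such a face $F$ the chain $\iota_V(F)$ is a cycle. By Corollary~\ref{cor:chains}, these cycles generate the summand of homology dual to $\HH_V$.

Let $\varepsilon$ be the block of $F$ belonging to a component $C$ of $\B$. On each open cell $gF$, the support of $x_C$ is $\varepsilon$, and \eqref{eq:model} gives $x=\phi_\varepsilon(x_C,x)$. By continuity this holds on the union of the closed cells $gF$. So the class of $\iota_V(F)$ lies in the image of $(\phi_\varepsilon)_*$.

The map $r_\varepsilon$ is unchanged if we first reverse the sign of one coordinate in $\varepsilon$, so $r_\varepsilon^*=0$ on the free group $\HH_V$. Thus an element $\alpha$ of the common kernel has $\phi_\varepsilon^*\alpha=0$ for all $\varepsilon$. It vanishes on every cycle $\iota_V(F)$ as above, and is zero.
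\end{proof}

The next argument is modeled on the classical proofs that a connected commutative Hopf algebra in characteristic zero is free \cite{MM}. Here the factors have disjoint supports, which removes the restriction on the characteristic.

\begin{proposition}\label{prop:free}
Let $\F$ be a field and $R_T=\HH_T\otimes\F$. For each $T\ne\varnothing$, let $X_T\subseteq R_T$ lift a basis of the quotient of $R_T$ by the decomposables $\sum_{\varnothing\ne U\subsetneq T}R_UR_{T\setminus U}$. Then the products $\prod_{S\in\pi}x_S$, where $\pi$ is a partition of $T$ and $x_S\in X_S$, form a basis of $R_T$.
\end{proposition}
\begin{proof}
The products span, by induction on $|T|$. For independence, fix $v\in T$ and collect the terms of a linear relation according to the factor whose support contains $v$:
\[
\sum_{v\in S'\subseteq T}\ \sum_{x\in X_{S'}}f_x\,x=0,\qquad f_x\in R_{T\setminus S'}.
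\]
By induction it suffices to prove that all $f_x$ vanish. If not, choose $S$ maximal such that $f_{x_0}\ne0$ for some $x_0\in X_S$. By Lemma~\ref{lem:der}(a) and (c), there is a composite $D$ of operators $\partial_\varepsilon$, whose pairs partition $T\setminus S$, such that $Df_{x_0}$ is a nonzero element of $R_\varnothing=\F$. When $S=T$, this composite is the identity.

For $x\in X_{S'}$, Lemma~\ref{lem:der}(a) and (b) give $D(f_xx)\in R_{S\setminus S'}R_{S\cap S'}$. Since $v\in S\cap S'$, this is decomposable unless $S'\supseteq S$. For $S'\supsetneq S$ we have $f_x=0$. Applying $D$ to the relation thus shows that $\sum_{x\in X_S}(Df_x)x$ is decomposable, contrary to the choice of $X_S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statements on torsion, Betti numbers and Euler characteristic follow from Corollary~\ref{cor:chains} and Proposition~\ref{prop:additive}.

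For $T\neq\varnothing$, let $\mathrm{Ind}_T$ be the quotient of $\HH_T$ by the decomposables. By Proposition~\ref{prop:free}, the numbers $\dim_\F(\mathrm{Ind}_T\otimes\F)$ satisfy the recursion \eqref{eq:c}. They therefore equal $c(\B|_T)$ for every field $\F$. So the finitely generated group $\mathrm{Ind}_T$ is free of rank $c(\B|_T)$.

Send the $x_{T,j}$ to lifts of a basis of $\mathrm{Ind}_T$. By \eqref{eq:vanish} this defines a surjection onto $\HH$ from the ring in the theorem. Both rings are free abelian of rank $\sum_Ta(\B|_T)$, so the surjection is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
The subalgebra generated by $H^1$ is the exterior algebra on the edges of $G$, modulo products of adjacent edges. Its quadratic dual is generated by the edges, subject to the commutation of disjoint edges. By \cite{KMNR}, an algebra defined by commutation relations among its generators determines the commutation graph. So the line graph of $G$ is determined. By Whitney's theorem \cite{W}, connected graphs with isomorphic line graphs are isomorphic, except for $K_3$ and $K_{1,3}$. These have $\beta_2=0$ and $\beta_2=2$, respectively.
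\end{proof}

\begin{remark}\label{rem:sharp}
Flagness is preserved by restriction, by contraction, and by adjoining to a connected $\B$ a new element $w$ and the members $\{w\}$, $V\cup\{w\}$. The flag building sets form the largest class closed under these operations on which $\beta_i=a_i$ holds.

To see this, let $S$ be a minimal non-singleton member of a building set which does not split, and let $W$ be a maximal member properly contained in $S$. Suppose a member $X\subsetneq S$ meets both $W$ and $S\setminus W$, and take $X$ minimal. Then $W\cup X=S$, and splitting $X$ shows that $S\setminus W$ is a member, a contradiction. Hence the maximal members properly contained in $S$ are disjoint, and there are at least three. Restricting to $S$ and contracting all but three suitable elements gives $\{1,2,3,123\}$. Adjoining an element gives $\{1,2,3,4,123,1234\}$, whose manifold is $\R P^3\#\R P^3$. Here $\beta_3=1$ but $a_3=0$.
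\end{remark}

\section{The shape of the Betti numbers of $M(G)$}\label{sec:betti}

For a graph of order $n$, put $Q_G(t)=\sum_ia_i(G)t^{n-2i}$. We regard the empty graph as $P_0$. By \cite[Section~2]{CP}, the coefficient of $t^k$ in $Q_{P_n}$ is the ballot number
\[
\bal(n,k)=\frac{k+1}{n+1}\binom{n+1}{(n-k)/2},
\]
understood to be zero unless $n-k$ is even and nonnegative.

\subsection{Comparison with paths}

For a connected vertex set $J$, let $G/J$ be obtained by deleting $J$ and joining all pairs of its neighbors. The following formula is due to Choi and Yoon \cite{CYd}. We give a short proof.

\begin{lemma}\label{lem:edge}
Let $G'$ be obtained from $G$ by adding an edge $uv$. Then
\[
Q_{G'}=Q_G+\sum|b(G|_{S_1})|\,|b(G|_{S_2})|\;Q_{G'/(S_1\cup S_2)},
\]
summed over the odd connected sets $S_1\ni u$ and $S_2\ni v$ of $G$ which are disjoint and not adjacent in $G$.
\end{lemma}
\begin{proof}
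Let $\mu$ be the M\"obius function of the poset $\mathcal E$ of vertex sets inducing no odd component in $G'$. The recursion for $sa$ gives $\mu(\varnothing,T)=sa(G'|_T)$. Since $sa(G|_T)=0$ for $T\notin\mathcal E$, M\"obius inversion gives $sa(G|_T)=\sum_{J\in\mathcal E,\,J\subseteq T}b(G|_J)\mu(J,T)$ for $T\in\mathcal E$.

The number $b(G|_J)$ is multiplicative and vanishes if $G|_J$ has an even component. So only $J=\varnothing$ and the sets $J=S_1\cup S_2$ contribute. For the latter, removing $J$ identifies the elements of $\mathcal E$ above $J$ with the corresponding poset of $G'/J$. Thus $\mu(J,T)=sa((G'/J)|_{T\setminus J})$. Insert the signs from Proposition~\ref{prop:additive} and sum over $T$.
\end{proof}

Moving a pendant path, as we do next, is the tree shift used by Aisbett \cite{A} for $\gamma$-polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Write $Q\succeq Q'$ if $Q-Q'$ is a nonnegative integer combination of the $Q_{P_m}$, $m\ge0$. For a connected graph $R$ with a root $v$, let $R(p,q)$ be obtained by attaching at $v$ two paths with $p$ and $q$ new vertices. We prove the following for connected graphs of order $n$, by simultaneous induction on $n$.
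\begin{enumerate}[(i)]
\item If $G'$ is obtained from $G$ by adding an edge, then $Q_{G'}\succeq Q_G$.
\item $Q_{R(p,q)}\succeq Q_{R(p+q,0)}$.
\item $Q_G\succeq Q_{P_n}$.
\end{enumerate}
Statement (i) follows from Lemma~\ref{lem:edge} and from (iii) for smaller graphs. Statement (iii) follows from (i) and (ii): pass to a spanning tree, and merge pendant paths at branch vertices until a path remains.

For (ii), assume $p,q\ge1$. Let the paths be $u_1,\dots,u_p$ and $w_1,\dots,w_q$, and put $u_0=v$. The graphs $G=R(p,q)$ and $G'=R(p+q,0)$ arise from $R(p,0)\sqcup P_q$ by adding $vw_1$ and $u_pw_1$, respectively. We match the terms of Lemma~\ref{lem:edge} for $G'$ injectively with terms for $G$ having the same coefficient. Consider a term for $G'$, given by $S_1\ni u_p$ and $S_2=\{w_1,\dots,w_r\}$.

If $v\in S_1$, the same pair gives a term for $G$, with the same contracted graph. Otherwise $S_1=\{u_{p-s+1},\dots,u_p\}$ with $s\le p$, and the contracted graph is $R(p+q-s-r,0)$. We match this term with the pair $\{u_0,\dots,u_{s-1}\}$, $S_2$, which avoids $u_p$ and so has not been used. Its contracted graph has a spanning subgraph $R(p-s,q-r)$, with $u_s$ as the root. By (i) and (ii) for smaller graphs, the difference of the matched terms is $\succeq0$. The unmatched terms for $G$ are $\succeq0$ by (iii). This proves (ii).

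Statement (iii) gives the $\gamma_j$. For $m\ge k$ with $m\equiv k\pmod 2$,
\[
\frac{\bal(m,k+2)}{\bal(m,k)}=\frac{(k+3)(m-k)}{(k+1)(m+k+4)}
\]
increases with $m$. Taking $k=n-2i$, we obtain $a_{i-1}(G)/a_i(G)\le a_{i-1}(P_n)/a_i(P_n)$. The right side is less than $1$ exactly when $(k+2)^2>n+2$.
\end{proof}

\subsection{Caterpillars and weighted walks}

Let $\omega$ be a word of length $|\omega|$ in the letters $s$ and $\ell$. If it ends in $s$, it defines a tree $G_\omega$: the letters $s$ form a path, and each $\ell$ is a leaf attached to the next $s$. An \emph{$\omega$-walk} is a walk on the nonnegative integers with one step for each letter, subject to these rules.
\begin{itemize}
\item An $s$-step is $h\to h\pm1$ or $0\to0$, and has weight $1$.
\item An $\ell$-step is $h\to h'=h\pm1$, with weight $h'$, or $h\to h$, with weight $1$.
\end{itemize}
The weight of a walk is the product of the weights of its steps. A step which does not change the height is \emph{flat}. Let $v_\omega(h,k)$ be the total weight of the $\omega$-walks from $0$ to $h$ with $k$ flat steps. It vanishes unless $h+k\equiv|\omega|\pmod2$.

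\begin{lemma}\label{lem:walk}
If $\omega$ ends in $s$, then $Q_{G_\omega}(t)=\sum_kv_\omega(0,k)t^k$.
\end{lemma}
\begin{proof}
We show by induction on $n=|\omega|$ that the walks from $0$ to $0$ whose set of non-flat steps is $I$ have total weight $a(G_\omega|_I)$. Delete the flat $\ell$-steps and cut at the flat $s$-steps. Each piece is a walk from $0$ to $0$. If some piece ends in $\ell$, its weight is zero, and $G_\omega|_I$ has an isolated vertex. Otherwise the nonempty pieces are indexed by the words of the components of $G_\omega|_I$. This proves the claim when $|I|<n$.

The case $|I|=n$ is trivial for odd $n$. For even $n$, by the recursion for $sa$, it suffices to show that all walks from $0$ to $0$ have total weight zero when each down step is given an extra factor $-1$.

Define a basis $g_h(z)$, $h\geq 0$, of $\Q[z]$ by $\sum_hg_hu^h=e^{z\tau}$, where $u=\tanh\tau$, and put $g_{-1}=0$. Then $g_h(0)=\delta_{h,0}$, and differentiation in $u$ gives $zg_h=(h+1)g_{h+1}-(h-1)g_{h-1}$. Represent the height $h$ by $g_h$. A signed $\ell$-step is then multiplication by $y=z+1$. A signed $s$-step is the operator $Wg_h=g_{h+1}-g_{h-1}+\delta_{h,0}\,g_0$. Summing gives $We^{z\tau}=\frac{1-u}u\big((1+u)e^{z\tau}-1\big)$, that is,
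\[
We^{y\tau}=\frac{e^{y\tau}-\cosh\tau}{\sinh\tau\cosh\tau}.
\]
The right side changes sign under $(y,\tau)\mapsto(-y,-\tau)$, so $W$ reverses parity in $y$. It equals $\pm1/\cosh\tau$ at $y=\pm1$, so every polynomial in the image of $W$ takes opposite values at $y=\pm1$.

Applying the $n$ letters to $g_0=1$ therefore produces an even polynomial in $y$ in the image of $W$. It vanishes at $y=1$, which means that its coefficient of $g_0$ is zero.
\end{proof}

Let $w_L(h,h',j)$ count the $s^L$-walks from $h$ to $h'$ with $j$ flat steps. Then
\begin{equation}\label{eq:w}
w_L(h,h',j)=\begin{cases}
\bal(L,h+h'+j),& j\ge1,\\
\sum_{i=0}^{\min(h,h')}\bal(L,h+h'-2i),& j=0.
\end{cases}
\end{equation}
Indeed, $\bal(L,k)$ counts sequences of $k+1$ Dyck paths separated by $k$ single steps, of total length $L$. A walk decomposes in this way at its first passages downwards, its flat steps and its last passages upwards. In the second case $i$ is the minimum height.

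Put $\kappa_L=2^{L+1}\sqrt{2/\pi}\,L^{-3/2}$. The local limit theorem and the Gaussian bound for binomial coefficients give, uniformly in $k\equiv L\pmod 2$,
\begin{equation}\label{eq:clt}
\frac{\bal(L,k)}{\kappa_L(k+1)}=e^{-k^2/(2L)}+o(1),\qquad
\frac{\bal(L,k)}{\kappa_L(k+1)}\le Ce^{-k^2/(CL)}.
\end{equation}
Here and below $C$ denotes a positive constant independent of $L$, $h$ and $k$.

For any word $\omega$, define the power series
\[
\Phi_\omega(t)=\sum_{h,k}v_\omega(h,k)\,t^k\Big(h+\frac1{1-t}\Big).
\]
Its coefficients are nonnegative, and beyond degree $|\omega|$ they all equal $\nu_\omega=\sum_{h,k}v_\omega(h,k)>0$. Hence the numbers $q_k(\omega)=[t^k]\Phi_\omega^2$ satisfy
\begin{equation}\label{eq:infty}
q_k(\omega)\to\infty\quad\text{as }k\to\infty.
\end{equation}
Let $G(\omega,\eta,L)$ be the tree obtained by joining the last vertices of $G_{\omega s}$ and $G_{\eta s}$ by a path with $L$ edges.

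\begin{lemma}\label{lem:glue}
For fixed even $k$, we have $\kappa_L^{-1}[t^k]Q_{G(\omega,\omega,L)}\to2q_k(\omega)$ as $L\to\infty$ through odd integers.
\end{lemma}
\begin{proof}
The tree $G(\omega,\eta,L)$ has the word $\omega s^L\bar\eta$, where $\bar\eta$ lists the blocks $\ell^ms$ of $\eta s$ in reverse order. By \eqref{eq:w} and \eqref{eq:clt}, for fixed $h,h',j$ and $L\equiv h+h'+j\pmod2$,
\[
\frac{w_L(h,h',j)}{\kappa_L}\to h+h'+j+1+\delta_{j,0}hh'=[t^j]\Big(h+\frac1{1-t}\Big)\Big(h'+\frac1{1-t}\Big).
\]
Define $\Psi_\eta$ like $\Phi_\eta$, but using the $\bar\eta$-walks from $h$ to $0$. Lemma~\ref{lem:walk} shows that, for each $k$, $\kappa_L^{-1}[t^k]Q_{G(\omega,\eta,L)}\to[t^k]\Phi_\omega\Psi_\eta$ along those $L$ for which the order of the tree has the parity of $k$. The tree is symmetric in $\omega$ and $\eta$, so $\Phi_\omega\Psi_\varnothing=\Phi_\varnothing\Psi_\omega$. Since $\Phi_\varnothing=1/(1-t)$ and $\Psi_\varnothing=2/(1-t)$, we get $\Psi_\omega=2\Phi_\omega$.
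\end{proof}

\begin{example}\label{ex:broom}
For $j=3,\dots,7$, the numbers $\sum_hv_{\ell^j}(h,0)$ are $8$, $40$, $256$, $1952$, $17408$, and the numbers $\sum_hh\,v_{\ell^j}(h,0)$ are $20$, $128$, $976$, $8704$, $88640$. Since $v_{\ell^7}(h,k)=\binom7kv_{\ell^{7-k}}(h,0)$,
\[
\Phi_{\ell^7}=106048+92000t+56944t^2+42328t^3+38828t^4+\cdots.
\]
Thus $q_2=20541594624>q_4=19266234624$. By \eqref{eq:infty} and Lemma~\ref{lem:glue}, attaching seven leaves to each end of a sufficiently long path of even order gives a tree whose Betti numbers are not unimodal.
\end{example}

\subsection{Arbitrarily many local maxima}

We now extend a word so as to create a new descent of the sequence $q_k$ while keeping the old ones. Put $\rho(x)=xe^{-x^2/2}$ and
\[
J_m(x)=\int_0^\infty y^m\rho(x+y)\,dy,\qquad
\psi_m=\frac{J_{m+1}}{J_{m+1}(0)},\qquad
f_m=\psi_m+\frac{1-\psi_m}{m+1}.
\]

\begin{lemma}\label{lem:scale}
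Fix $\omega$ and $m\ge1$, and put $\omega'=\omega s^L\ell^m$. Let $\varphi_k$ and $\varphi'_k$ be the coefficients of $\Phi_\omega$ and $\Phi_{\omega'}$. There are $\lambda_L>0$ such that, as $L\to\infty$,
\[
\frac{\varphi_k'}{\lambda_L}=\frac{\varphi_k}{\nu_\omega}\psi_m(x)+\frac{1-\psi_m(x)}{m+1}+o(1),
\]
uniformly for bounded $x=k/\sqrt L$.
\end{lemma}
\begin{proof}
Put $y=h/\sqrt L$. For fixed $h_0$, \eqref{eq:w} and \eqref{eq:clt} give
\[
w_L(h_0,h,j)=\kappa_L\sqrt L\,\Big((1+\delta_{j,0}h_0)\,\rho\big((h+j)/\sqrt L\big)+o(1)\Big),
\]
uniformly in $h,j$ with $h_0+h+j\equiv L\pmod2$. This includes the case $j=0$, $h<h_0$, because $\rho(0)=0$. Since $\varphi_k=\sum_{h_0}\sum_{k_0\le k}v_\omega(h_0,k_0)(1+\delta_{k,k_0}h_0)$, summing over the finitely many $\omega$-walks yields
\[
v_{\omega s^L}(h,k)=\kappa_L\sqrt L\,\big(\varphi_k\rho(x+y)+o(1)\big)\quad\text{for }h+k\equiv|\omega|+L\pmod 2.
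\]
The $\ell^m$-walks ending at $h$ without flat steps have total weight $2^mh^m+O((h+1)^{m-1})$. The others have total weight $O((h+1)^{m-1})$. Hence, for $h+k\equiv|\omega'|\pmod2$,
\[
\frac{v_{\omega'}(h,k)}{2^m\kappa_LL^{(m+1)/2}}=\varphi_ky^m\rho(x+y)+o(1),
\]
uniformly for bounded $x$ and $y$. By \eqref{eq:clt}, the left side is at most $Ce^{-y^2/C}$ for all $h$ and $k$.

We may therefore replace Riemann sums by integrals in
$\varphi'_k=\sum_hh\,v_{\omega'}(h,k)+\sum_{j\le k}\sum_hv_{\omega'}(h,j)$.
Each sum over $h$ runs over one parity class, and $\varphi_j=\nu_\omega$ for $j>|\omega|$. So
\[
\frac{\varphi'_k}{2^{m-1}\kappa_LL^{(m+3)/2}}=\varphi_kJ_{m+1}(x)+\nu_\omega\int_0^xJ_m+o(1).
\]
Integration by parts gives $J_{m+1}'=-(m+1)J_m$. The lemma follows with $\lambda_L=2^{m-1}\kappa_LL^{(m+3)/2}\nu_\omega J_{m+1}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valleys}]
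Integration by parts also gives $\psi_m(x)=e^{-x^2/2}\,\mathbb E[e^{-xY}]$, where $Y>0$ has density proportional to $y^me^{-y^2/2}$. Here $Y^2$ is distributed as a sum of $m+1$ squares of independent standard Gaussians, so $Y/\sqrt m\to1$ in probability. Hence $f_m(\xi/\sqrt m)\to e^{-\xi}$ as $m\to\infty$, and $0<f_m\le1$. By bounded convergence, the convolution on $[0,\infty)$ satisfies
\[
\sqrt m\,(f_m*f_m)(\xi/\sqrt m)\to\xi e^{-\xi}.
\]
Since $e^{-1}>2e^{-2}$, we can fix $m$ and $0<x_1<x_2$ with $(f_m*f_m)(x_1)>(f_m*f_m)(x_2)>0$.

We claim that for every $r\ge0$ there are a word $\omega$ and even integers $k_0<\dots<k_{2r}$ with
\[
q_{k_0}(\omega)>q_{k_1}(\omega)<q_{k_2}(\omega)>\dots<q_{k_{2r}}(\omega).
\]
For $r=0$ there is nothing to prove. Given such a word, put $\omega'=\omega s^L\ell^m$. Lemma~\ref{lem:scale} and $\psi_m(0)=1$ give
\begin{align*}
q_k(\omega')/\lambda_L^2&\to q_k(\omega)/\nu_\omega^2&&\text{for fixed }k,\\
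q_k(\omega')/(\lambda_L^2\sqrt L)&\to(f_m*f_m)(x)&&\text{if }k/\sqrt L\to x.
\end{align*}
Keep $k_0,\dots,k_{2r-1}$, and let the new $k_{2r}$ and $k_{2r+1}$ be even integers nearest to $x_1\sqrt L$ and $x_2\sqrt L$. For large $L$, the required inequalities hold for $\omega'$ up to the index $k_{2r+1}$. Fix such an $L$. By \eqref{eq:infty} there is an even $k_{2r+2}>k_{2r+1}$ with $q_{k_{2r+2}}(\omega')>q_{k_{2r+1}}(\omega')$. This proves the claim.

By Lemma~\ref{lem:glue}, the coefficients of $Q_{G(\omega,\omega,L)}$ satisfy the same strict inequalities for all large odd $L$. Read in reverse order, these coefficients are the Betti numbers of $M(G(\omega,\omega,L))$.
\end{proof}

\end{document}
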